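\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Fluctuations in Linear SSC Networks: Short Proofs from Mass Balance}\\[.3in]
{\large \bf Abstract}
\end{center}

\noindent
Anderson, Mattingly, Nijhout and Reed showed that, in a linear reaction network driven by white noise, a species consumed with a large rate constant $L$ has variance $O(1/L)$. We prove this in a few lines from one integration and Cramer's rule, with no eigenvalue estimates. We also give short proofs of their theorem on chains and of the white noise cases of their theorems on side reactions and feedback loops. The last two remain true for noise with a decreasing covariance function, but we show by example that they fail for general stationary noise.

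\section{Introduction.}

The inputs to a metabolic network do not hold still. One way to learn what the network does is to drive an input with a random signal and record how much of the signal survives at each point downstream. Anderson, Mattingly, Nijhout and Reed \cite{amnr} carried out this program for linear SSC (single species complex) networks, in which each reaction converts one species into another, or exchanges it with the outside, under mass action kinetics.

The following network shows what is at issue.
\[
\begin{array}{ccccccccc}
0&\xrightarrow{\;I+\sigma dB(t)\;}&X_1&\xrightarrow{\;k_1\;}&X_2&\xrightarrow{\;k_2\;}&X_3&\xrightarrow{\;k_3\;}&0\\
&&&&{\scriptstyle L}\downarrow\uparrow{\scriptstyle k_s}\\
&&&&X_s
\end{array}
\]
Is each flux along the top row steadier than the one before? Does the side branch help? How fast does the variance of $x_2$ fall as $L$ grows? The last question is the delicate one. A large $L$ empties $X_2$ quickly, but it also parks material in $X_s$ for a time of order $L$, so the network as a whole relaxes more and more slowly.

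Our main concern is the general answer to that question, Theorem 5.1 of \cite{amnr}: in any such network, a species with an outgoing rate constant $L$ has variance $O(1/L)$. The proof in \cite{amnr}, the only earlier one we know, bounds the variances of all the other species through the spectral gap of the rate matrix. An appendix then bounds the gap by eigenvalue perturbation, asymptotic matching in the characteristic polynomial, and Gershgorin's theorem. That route also needs the constants in the decay estimate for the matrix exponential to be uniform in $L$. We avoid all of this by following a unit pulse of material and asking only how much time it spends in the one species of interest.

Section 2 sets up the model and proves the one lemma we need. Sections 3 and 4 treat chains, side reactions and feedback loops. Section 5 contains the main proof and can be read directly after Section 2. Our Theorems 3.1, 4.1, 4.2 and 5.1 correspond to those with the same numbers in the arXiv version of \cite{amnr}, to which all our comparisons refer. Theorems 3.1 and 5.1 are proved in full generality. Theorems 4.1 and 4.2 are stated there for arbitrary stationary noise as well as for white noise; Example \ref{counter} shows that some restriction on the noise is necessary.

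Several ingredients are borrowed. Lemma \ref{basic} is standard in compartmental analysis \cite{js}. Multiplying an equation by its unknown is the usual energy method, and a stochastic form of it is used for side reactions in \cite{amnr}. The computation in Section 3 is a linear version of the Lyapunov function argument for nonlinear chains of Anderson and Mattingly \cite{am}, and we claim no novelty for it. Inequality \eqref{spread} is an instance of the known link between failure rates and dispersion \cite{bk}, and the convolution fact used in Theorem \ref{loop} is due to Wintner \cite{wintner}. We prove each of these in the form needed.

\section{SSC networks and the stationary solution}

\subsection{The rate matrix}

Let the species be $X_1,\dots,X_m$. Write $k_{ij}\ge0$ for the rate constant of $X_i\to X_j$, $j\neq i$, where $j=0$ denotes the zero complex, and put $q_i=\sum_{j\ne i}k_{ij}$, including $j=0$. The concentrations obey $\dot x=Ax+I$, where $I$ is the vector of inputs and
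\[
A_{ji}=k_{ij}\quad(j\ne i),\qquad A_{ii}=-q_i .
\]
Thus \emph{the rate constant of a reaction leaving $X_i$ occurs only in column $i$ of $A$.}

We assume throughout that every species has a directed path of reactions to the zero complex. This holds in the setting of \cite{amnr}, where the networks are weakly reversible, contain the zero complex, and have one linkage class.

\begin{lemma}\label{basic}
For $t\ge0$ the matrix $e^{At}$ has non-negative entries and column sums at most one, and it decays exponentially as $t\to\infty$. In particular, $A$ is invertible and $\int_0^\infty e^{At}dt=-A^{-1}$.
\end{lemma}

\begin{proof}
For large $q$ the matrix $A+q\,\mathrm{Id}$ has non-negative entries. Expanding $e^{At}=e^{-qt}e^{(A+q\,\mathrm{Id})t}$ in powers shows that $p(t)=e^{At}e_i$ is non-negative, and that $p_j(t)>0$ for $t>0$ if $j=i$ or a path of species leads from $X_i$ to $X_j$. The mass $M=\sum_jp_j$ satisfies $M(0)=1$ and
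\begin{equation}\label{mass}
\dot M=-\sum_j k_{j0}\,p_j ,
\end{equation}
which is negative for $t>0$ because $X_i$ has a path to zero. So every column sum of $e^{A}$ is less than one. Hence the $\ell^1$ operator norm satisfies $\|e^A\|_1<1$, which gives exponential decay. The last claim follows by integrating $\frac{d}{dt}e^{At}=Ae^{At}$.
\end{proof}

\subsection{The variances}

If independent white noises perturb the inputs, then $dx=(Ax+I)\,dt+\Sigma\,dB(t)$, where $\Sigma$ is a fixed matrix and $B$ is a standard Brownian motion. By Lemma \ref{basic},
\[
x^*(t)=-A^{-1}I+\int_{-\infty}^te^{A(t-s)}\Sigma\,dB(s)
\]
is a stationary solution. Any other solution differs from it by $e^{At}(x(0)-x^*(0))$, which tends to zero. The It\^o isometry gives
\begin{equation}\label{white}
\Var(x_a^*)=\sum_{v}\int_0^\infty\big(e^{At}v\cdot e_a\big)^2\,dt,
\end{equation}
where $v$ runs over the columns of $\Sigma$.

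We also allow the input to $X_1$ to be perturbed by a measurable stationary process $\xi$ with mean zero and finite variance. Then $x^*$ is given by the same formula with $e_1\xi(s)\,ds$ in place of $\Sigma\,dB(s)$, and $(\xi,x^*)$ is jointly stationary. Let $r(t)=\E\,\xi(0)\xi(t)$ and $f(t)=k\,e^{At}e_1\cdot e_n$. By Fubini's theorem, the flux $kx_n^*$ has variance
\begin{equation}\label{colored}
\Var(kx_n^*)=\int_0^\infty\!\!\int_0^\infty f(s)f(t)\,r(t-s)\,ds\,dt .
\end{equation}
For white noise $\sigma dB(t)$ entering $X_1$, \eqref{white} gives $\sigma^2\int f^2$. This is \eqref{colored} with $r=\sigma^2\delta_0$.

\section{Chains}

Consider the chain
\begin{equation}\label{chain}
0\xrightarrow{\;I+\xi(t)\;}X_1\xrightarrow{\;k_1\;}X_2\xrightarrow{\;k_2\;}\cdots\xrightarrow{\;k_{n-1}\;}X_n\xrightarrow{\;k_n\;}0,
\end{equation}
where $I$ is now a scalar. Each flux has mean $I$. Write $y_i=k_ix_i^*-I$ and $y_0=\xi$. As in \cite{amnr}, we exclude noise that is almost surely constant in time.

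\begin{theorem}[Variances decrease down a chain]
If $\xi$ is stationary with mean zero and finite variance, then for $1\le i\le n$,
\[
\Var(y_{i-1})-\Var(y_i)=\E(y_{i-1}-y_i)^2>0 .
\]
\end{theorem}

\begin{proof}
We have $\dot y_i=k_i(y_{i-1}-y_i)$, so
\[
y_i(1)^2-y_i(0)^2=2k_i\int_0^1y_i\,(y_{i-1}-y_i)\,dt .
\]
Taking expectations and using stationarity shows that $y_i$ is orthogonal to $y_{i-1}-y_i$. The identity is then the Pythagorean theorem. If $\E(y_{i-1}-y_i)^2=0$, then $y_i$ is constant in time. The relation $y_{j-1}=y_j+\dot y_j/k_j$ carries this back up the chain to $\xi$, a contradiction.
\end{proof}

\section{Side Reaction Systems and Feedback Loops.}

Add to \eqref{chain} a reaction from $X_n$ into an SSC subsystem whose only outlet leads to $X_1$. For $n=1$ this is a \emph{side reaction system}, and for $n\ge2$ it is a \emph{feedback loop}. Species further down a longer chain do not affect $x_n$, so we omit them. Let $x^*$ be the stationary solution of the enlarged network and $\tilde x^*$ that of the bare chain.

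Call a bounded function $r$ on $\R$ \emph{decreasing} if it is even, continuous, non-constant, and non-increasing on $[0,\infty)$. The covariance of an Ornstein--Uhlenbeck process is an example. Such a function can be written
\begin{equation}\label{layers}
r(t)=r(\infty)+\int_{(0,\infty)}\mathbf 1_{\{|t|<s\}}\,\nu(ds)
\end{equation}
with $\nu$ a finite, non-zero, positive measure.

\begin{theorem}[Side reactions]\label{side}
Let $n=1$, and let $\xi$ be white noise or have a decreasing covariance function. Then $\Var(k_1x_1^*)<\Var(k_1\tilde x_1^*)$.
\end{theorem}

\begin{proof}
We keep $n$ general for later use, and write $k=k_n$. Put a unit of mass in $X_n$ at time zero. Let $f(t)=k\,e^{At}e_n\cdot e_n$ be the exit flux and $M(t)$ the mass remaining in the network. By \eqref{mass}, $f=-\dot M$, so $\int f=1$ and $\int fM=\frac12$. For $t>0$ some of the mass lies outside $X_n$, and so
\[
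0<f(t)<kM(t).
\]
For the bare chain, $f=kM$. It follows at once that $\int f^2<k/2$, with equality for the bare chain. This proves the theorem for white noise.

The same inequality says that $e^{kt}M(t)$ is strictly increasing. So if $T,T'$ are independent with density $f$, then for $s>0$,
\begin{equation}\label{spread}
\P(|T-T'|\ge s)=2\int_0^\infty f(t)M(t+s)\,dt>2e^{-ks}\int_0^\infty f(t)M(t)\,dt=e^{-ks},
\end{equation}
again with equality for the bare chain. By \eqref{layers}, for every decreasing $r$ the quantity $\E\,r(T-T')$ is strictly smaller than its value for the bare chain. When $n=1$, this quantity is the variance \eqref{colored}.
\end{proof}

\begin{theorem}[Feedback loops]\label{loop}
Let $n\ge2$, and let $\xi$ be white noise or have a decreasing covariance function. Then $\Var(k_nx_n^*)<\Var(k_n\tilde x_n^*)$.
\end{theorem}

\begin{proof}
Let $f_j(t)=k_ne^{At}e_j\cdot e_n$. For $j<n$ we have $Ae_j=k_j(e_{j+1}-e_j)$, with or without the loop. Hence $\dot f_j=k_j(f_{j+1}-f_j)$ and $f_j(0)=0$. So $f_1$ is the convolution of $f_n$ with the exponential densities of rates $k_1,\dots,k_{n-1}$. The difference of two independent exponential variables of rate $k_j$ has density $\ell_j(t)=\frac{k_j}2e^{-k_j|t|}$. Therefore \eqref{colored} becomes
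\[
\Var(k_nx_n^*)=\E\,\rho(T-T'),\qquad \rho=r*\ell_1*\cdots*\ell_{n-1},
\]
where $T,T'$ are independent with density $f_n$, and $\rho$ is the same for both networks.

By the proof of Theorem \ref{side}, it is enough to check that $\rho$ is decreasing. For white noise, $r*\ell_1=\sigma^2\ell_1$ is decreasing. In general, convolution with $\ell_j$ preserves this property. Indeed, by \eqref{layers} both factors are, up to an additive constant, mixtures of indicators of symmetric intervals, and the convolution of two such indicators is a symmetric trapezoid or triangle.
\end{proof}

\begin{example}\label{counter}\textbf{(A detour can raise the variance)}
Let $\xi(t)=\sqrt2\cos(16t+\theta)$, with $\theta$ uniform on $[0,2\pi]$. This process is stationary, with mean zero and $r(t)=\cos16t$. By \eqref{colored}, a flux has variance $|z|^2$, where $ze^{16it}$ is its periodic response to the input $e^{16it}$.

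Take $n=1$ and $k_1=1$. For the bare chain $16iz=1-z$, so the variance is $1/257$. Now add the side system
\[
X_1\xrightarrow{\;1\;}V_1\xrightarrow{\;16\;}V_2\xrightarrow{\;16\;}\cdots\xrightarrow{\;16\;}V_6\xrightarrow{\;16\;}X_1 .
\]
Passage through each $V_j$ multiplies the amplitude of the flux by $(1+i)^{-1}$, and $(1+i)^{-6}=i/8$. Hence $16iz=1-2z+iz/8$, and
\[
\Var(k_1x_1^*)=\frac1{4+(127/8)^2}=\frac{1}{256+\frac1{64}}>\frac1{257}=\Var(k_1\tilde x_1^*).
\]

For a feedback loop, take $n=2$, $k_1=16$, $k_2=1$, and add $X_2\to V_1\to\cdots\to V_5\to X_1$, with rate constant $1$ for the first step and $16$ for the others. Now $X_1$ plays the part of $V_6$, and the input also passes through it. Both variances above are halved, so the loop raises the variance too.

Exact periodicity is not the cause. By dominated convergence in \eqref{colored}, both inequalities persist for Gaussian noise with covariance $e^{-\varepsilon|t|}\cos16t$ and small $\varepsilon>0$.
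\end{example}

\section{One large rate constant in a general SSC system}

We return to an arbitrary network and prove the main theorem.

\begin{theorem}\label{main}
Let independent white noises perturb the inputs of a linear SSC system. Let $L$ be the rate constant of one reaction leading from $X_a$ to another species or to the zero complex, and hold all other data fixed. Then
\[
\Var(x_a^*)=O(1/L)\qquad\text{as }L\to\infty .
\]
\end{theorem}

\begin{proof}
By \eqref{white}, it suffices to show that $\int_0^\infty p_a^2\,dt=O(1/L)$ when $p(t)=e^{At}v$ and $v\neq0$ is fixed. Since $e^{At}$ has non-negative entries, replacing the entries of $v$ by their absolute values cannot decrease $|p_a|$. After rescaling, we may therefore assume $v\ge0$ and $\sum_iv_i=1$. Then $p\ge0$ and $\sum_ip_i\le1$, so
\begin{equation}\label{row}
\dot p_a+q_ap_a=\sum_{i\ne a}k_{ia}p_i\le\kappa,
\end{equation}
where $\kappa=\sum_{i\ne a}k_{ia}$ does not involve $L$. Multiply by $p_a$ and integrate. Since $q_a\ge L$, $p_a(0)\le1$ and $p_a(\infty)=0$, we get
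\[
L\int_0^\infty p_a^2\,dt\;\le\;\frac12+\kappa\,g_a,\qquad\text{where } g=\int_0^\infty p\,dt=-A^{-1}v .
\]

It remains to see that $g_a$ stays bounded. By Cramer's rule, $g_a=N/\det(-A)$, where $N$ is the determinant of $-A$ with column $a$ replaced by $v$. But $L$ occurs only in column $a$. So $N$ does not depend on $L$, and $\det(-A)=\alpha+\beta L$ for constants $\alpha,\beta$. This affine function has no zero on $L>0$, because $A$ is invertible, so it is bounded away from zero on $L\ge1$. Thus $g_a=O(1)$.
\end{proof}

The same computation gives the leading term when the fast reaction offers a way out of the network. In particular, the order $1/L$ cannot be improved.

\begin{corollary}
Suppose that the fast reaction leads to the zero complex, or to a species with a path to the zero complex that avoids $X_a$. Then
\[
\Var(x_a^*)=\frac{(\Sigma\Sigma^T)_{aa}}{2L}+O\Big(\frac1{L^2}\Big).
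\]
\end{corollary}

\begin{proof}
The coefficient $\beta$ equals $\det(-A')$, where $A'$ is the rate matrix obtained by setting $L=1$ and deleting all other reactions out of $X_a$. Every species still has a path to zero, so $\beta\ne0$ by Lemma \ref{basic}. Hence $g_a=O(1/L)$ above, and so $\int|p_a|=O(1/L)$ for any fixed $v$, whatever its signs. For such $v$, the equation in \eqref{row} gives
\[
q_a\int_0^\infty p_a^2\,dt=\frac{v_a^2}2+\int_0^\infty p_a\sum_{i\ne a}k_{ia}p_i\,dt=\frac{v_a^2}{2}+O\Big(\frac1L\Big),
\]
since $|p_i|\le\|v\|_1$. Divide by $q_a=L+O(1)$ and sum over the columns of $\Sigma$.
\end{proof}

\section{Discussion.}

The proof of Theorem \ref{main} separates two effects of a fast reaction. The equation for $X_a$ alone supplies the factor $1/L$. The rest of the network enters only through $g_a$, the mean total time that a molecule spends as $X_a$. A fast reaction may keep the molecule in the network for a very long time, but $g_a$ remains bounded. This is why the slow relaxation of the whole system never has to be estimated.

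Side reactions and feedback loops act differently: they spread out the times at which molecules leave. Spreading lowers the variance when the correlation of the input falls off with the time lag. When the input oscillates, material returning from a detour can reinforce it, and the variance may rise. The damping along a simple chain, by contrast, holds for every non-constant stationary input.

\end{document}
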